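\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linearizability for the $L^2$-critical NLS]{A direct proof of the
linearizability criterion for the $L^2$-critical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Carles and S.~Keraani proved that, in space dimensions $1$ and $2$, the
nonlinear term in the $L^2$-critical semi-classical Schr\"odinger equation is
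negligible if and only if a space-time norm of the free solution vanishes in
the limit. Their argument goes through linear and nonlinear profile
decompositions. We derive this criterion directly from the classical
Strichartz estimates, in every dimension and with an explicit inequality. By a
separate elementary argument, we also prove the linear profile decomposition,
which describes the non-linearizable data, in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{eq:u}
i\e\partial_tu^\e+\frac12\e^2\Delta u^\e=\lambda\e^2|u^\e|^{4/n}u^\e\ ;
\quad u^\e_{\mid t=0}=u_0^\e ,
\end{equation}
where $x\in\R^n$, $\e\in\,]0,1]$ and $\lambda=\pm1$. The question is whether
$u^\e$ can be distinguished from the free solution
$v^\e=e^{i\e\frac t2\Delta}u_0^\e$. To see which quantity should decide, take a
solution of
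\begin{equation}\label{eq:NLS}
i\partial_tU+\frac12\Delta U=\lambda|U|^{4/n}U .
\end{equation}
Then $u^\e(t,x)=\e^{-n/4}U(t,x/\sqrt\e)$ solves \eqref{eq:u}, and neither
$\|u^\e(t)-v^\e(t)\|_{L^2}$ nor $\e\|v^\e(t)\|_{L^{2+4/n}}^{2+4/n}$ depends on
$\e$. Carles and Keraani \cite{CK} showed that the time integral of the second
quantity governs the first one for arbitrary data bounded in $L^2$.

\begin{nota}
We set $\gamma=2+4/n$ and $S(t)=e^{i\frac t2\Delta}$. The norm of $L^p(\R^n)$
is $\|\cdot\|_p$, that of $L^p(I\times\R^n)$ is $\|\cdot\|_{p,I}$, and
$\|f\|_{H^1_\e}=\|f\|_2+\|\e\nabla f\|_2$. Constants implicit in $\lesssim$
depend only on $n$.
\end{nota}

\begin{defin}[Linearizability]
Let $X$ be $L^2$ or $H^1_\e$, and let $I^\e\ni0$ be intervals, bounded or not.
We call $u^\e$ linearizable on $I^\e$ in $X$ if it exists on $I^\e$ for small
$\e$, and $\sup_{t\in I^\e}\|u^\e(t)-v^\e(t)\|_X\to0$ as $\e\to0$.
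\end{defin}

The main theorem of \cite{CK}, Theorem~1.2 there, consists of the two
equivalences below for $n=1$ or $2$.

\begin{theo}\label{theo:main}
Let $n\ge1$, let $u_0^\e$ be bounded in $L^2(\R^n)$, and let $I^\e\ni0$ be
intervals.
\begin{itemize}
\item $u^\e$ is linearizable on $I^\e$ in $L^2$ if and only if
\begin{equation}\label{eq:crit}
\e\|v^\e\|_{\gamma,I^\e}^\gamma\longrightarrow0\quad\text{as }\e\to0 .
\end{equation}
\item If $u_0^\e$ is bounded in $H^1_\e$, then \eqref{eq:crit} is also
equivalent to linearizability on $I^\e$ in $H^1_\e$.
\end{itemize}
Moreover, there is $\delta_0>0$, depending only on $n$, such that for every
$\e$,
\begin{equation}\label{eq:quant}
\min\left(\e\|v^\e\|_{\gamma,I^\e}^\gamma,\ \delta_0^\gamma\right)
\le4\|u_0^\e\|_2\,\sup_t\|u^\e(t)-v^\e(t)\|_2 ,
\end{equation}
where $t$ runs over the times in $I^\e$ at which $u^\e$ exists.
\end{theo}

The notion of linearizability goes back to G\'erard \cite{G96} for wave
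equations, and the $L^2$-supercritical Schr\"odinger equation was treated in
\cite{CFG}. In both works, the necessity of the criterion comes from the
conservation of energy, which does not detect \eqref{eq:crit}.

In \cite{CK}, the sufficiency of \eqref{eq:crit} is a short perturbation
argument, which we keep. The difficulty is the necessity. It is obtained there
from a refined Strichartz inequality, a restriction estimate below the
Strichartz exponent, a linear profile decomposition, a nonlinear one, and a
comparison of the two, profile by profile. We know of no earlier proof that
avoids profiles.

We replace this chain by one identity. If $U$ solves \eqref{eq:NLS} and $V$ is
the free solution with the same datum, then
\begin{equation*}
i\langle U(t)-V(t),V(t)\rangle=\lambda\int_0^t\!\!\int|U|^{4/n}U\,\overline V .
\end{equation*}
As long as $\int_0^t\!\int|V|^\gamma$ is small, $U$ may be replaced by $V$ on
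the right, and the integrand becomes $|V|^\gamma$, which cannot cancel. This
pairing with the Born approximation is a standard tool of inverse scattering,
where it is applied to specially chosen small data; see \cite{MS} and
\cite[Section~4]{KMV}. Our observation is that it applies to all data, provided
that one stops when the space-time norm of $V$ reaches a fixed small value.
\emph{The whole proof of Theorem~\ref{theo:main} is contained in
Sections~\ref{sec:prelim} and~\ref{sec:main}.}

Profiles are still useful for describing the data which violate
\eqref{eq:crit}, and we simplify this part of \cite{CK} too. For
$\Gamma=(h,t_0,x_0,\xi_0)\in\,]0,\infty[\,\times\R\times\R^n\times\R^n$, let
\begin{equation*}
H_\Gamma\phi=e^{ix\cdot\xi_0}S(-t_0)
\left(\frac1{h^{n/2}}\phi\Big(\frac{x-x_0}h\Big)\right).
\end{equation*}

\begin{defin}\label{def:orth}
Sequences $\Gamma_j^\e=(h_j^\e,t_j^\e,x_j^\e,\xi_j^\e)$ are orthogonal if, for
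$j\ne k$, as $\e\to0$,
\begin{equation*}
\frac{h_j^\e}{h_k^\e}+\frac{h_k^\e}{h_j^\e}
+\frac{|t_k^\e-t_j^\e|}{(h_j^\e)^2}
+\frac{|x_k^\e-x_j^\e+t_j^\e(\xi_k^\e-\xi_j^\e)|}{h_j^\e}
+h_j^\e|\xi_k^\e-\xi_j^\e|\longrightarrow\infty .
\end{equation*}
\end{defin}

\begin{theo}[Linear profiles]\label{theo:profile}
Let $n\ge1$ and let $U_0^\e$ be bounded in $L^2(\R^n)$.

\emph{i)} Along a subsequence, there are orthogonal sequences $\Gamma_j^\e$ and
nonzero functions $\phi_j\in L^2$, finitely or countably many, such that
$H_{\Gamma_j^\e}^{-1}U_0^\e\rightharpoonup\phi_j$ and, for every $\ell$,
\begin{equation*}
U_0^\e=\sum_{j\le\ell}H_{\Gamma_j^\e}\phi_j+r_\ell^\e ,\qquad
\|U_0^\e\|_2^2=\sum_{j\le\ell}\|\phi_j\|_2^2+\|r_\ell^\e\|_2^2+o(1),
\end{equation*}
with $\limsup_{\e\to0}\|S(\cdot)r_\ell^\e\|_{\gamma,\R}\to0$ as
$\ell\to\infty$.

\emph{ii)} If $\limsup_{\e\to0}\int_{|\xi|>R}|\widehat U_0^\e|^2\to0$ as
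$R\to\infty$, then each sequence $\xi_j^\e$ is bounded, and one can take
$h_j^\e\ge1$.
\end{theo}

This result is due to Merle and Vega \cite{MV} for $n=2$, to Carles and Keraani
\cite[Theorem~1.4]{CK} for $n=1$ (see Remark~\ref{rem:orth} for their form of
orthogonality), and to B\'egout and Vargas \cite{BV} for $n\ge3$. The proofs
rest on Fourier restriction theory: \cite{MVV} for $n=2$, and Tao's bilinear
theorem \cite{Tao} for $n\ge3$. Jao, Killip and Visan \cite{JKV} gave a proof
in physical space for $n=1$, and pointed out obstacles to extending it. Our
proof takes its first step from them, works in every dimension, and uses no
restriction theorem other than the Strichartz estimates.

Together, the two theorems identify the non-linearizable data, in the spirit of
\cite[Corollary~1.7]{CK}.

\begin{cor}\label{cor:obst}
Let $u_0^\e$ be bounded in $L^2(\R^n)$, and
$U_0^\e(x)=\e^{n/4}u_0^\e(\sqrt\e x)$. Then $u^\e$ fails to be linearizable on
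$I^\e$ in $L^2$ if and only if there are $\phi\ne0$, an interval $J$ of
positive length and, along a sequence $\e\to0$, parameters
$\Gamma^\e=(h^\e,t^\e,x^\e,\xi^\e)$ such that
\begin{equation*}
H_{\Gamma^\e}^{-1}U_0^\e\rightharpoonup\phi\qquad\text{and}\qquad
t^\e+(h^\e)^2J\subset I^\e .
\end{equation*}
\end{cor}

\begin{rema*}
The nonlinear profile decomposition of \cite{CK} is neither used nor reproved
here.
\end{rema*}

\tableofcontents

\section{Preliminary estimates}\label{sec:prelim}

Write $u^\e(t,x)=\e^{-n/4}U^\e(t,x/\sqrt\e)$, and define $V^\e$ from $v^\e$ in
the same way. Then $U^\e$ solves \eqref{eq:NLS} and $V^\e=S(\cdot)U^\e(0)$.
This change of unknown preserves $L^2$ norms, turns $\e\nabla$ into
$\sqrt\e\nabla$, and gives
\begin{equation}\label{eq:scale}
\e\|v^\e\|_{\gamma,I}^\gamma=\|V^\e\|_{\gamma,I}^\gamma .
\end{equation}
It is therefore enough to study a single solution of \eqref{eq:NLS}.

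\subsection{Classical Strichartz estimates}

There is $K\ge1$, depending only on $n$, such that for every interval $I\ni0$
(see \cite{Str,Yaj,Caz}),
\begin{gather}
\|S(\cdot)\phi\|_{\gamma,\R}\le K\|\phi\|_2 ,\label{eq:hom}\\
\|w\|_{\gamma,I}+\sup_{t\in I}\|w(t)\|_2\le K\|G\|_{\gamma',I} ,\quad
\text{where }w(t)=\int_0^tS(t-s)G(s)\,ds .\label{eq:inhom}
\end{gather}
Let $F(z)=\lambda|z|^{\gamma-2}z$. We recall the local theory \cite{CW,Caz}.
For $U_0\in L^2$, equation \eqref{eq:NLS} has a unique maximal solution
$U\in C(I_{\max};L^2)\cap L^\gamma_{\rm loc}(I_{\max};L^\gamma)$, in the sense
that, with $V=S(\cdot)U_0$,
\begin{equation}\label{eq:duh}
W(t):=U(t)-V(t)=-i\int_0^tS(t-s)F(U(s))\,ds .
\end{equation}
If $T$ is a finite endpoint of the open interval $I_{\max}$, the $L^\gamma$
space-time norm of $U$ between $0$ and $T$ is infinite.

\subsection{The perturbative regime}

Set $\theta(\delta)=(\gamma-1)(4\delta)^{\gamma-2}$, and define $\delta_0>0$ by
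\begin{equation*}
K\theta(\delta_0)=2^{-\gamma}.
\end{equation*}
Since $|F(a)-F(b)|\le(\gamma-1)(|a|+|b|)^{\gamma-2}|a-b|$, H\"older's
inequality gives
\begin{equation}\label{eq:lip}
\|F(A)-F(B)\|_{\gamma',I}\le\theta(\delta)\|A-B\|_{\gamma,I}
\quad\text{if }\|A\|_{\gamma,I},\ \|B\|_{\gamma,I}\le2\delta .
\end{equation}

\begin{lem}\label{lem:small}
Let $I\ni0$ be an interval with $\delta:=\|V\|_{\gamma,I}\le\delta_0$. Then
$I\subset I_{\max}$, $\|U\|_{\gamma,I}\le2\delta$, and
\begin{equation}\label{eq:small}
\|W\|_{\gamma,I}+\sup_{t\in I}\|W(t)\|_2\le K(2\delta)^{\gamma-1}.
\end{equation}
\end{lem}

\begin{proof}
If $\delta=0$, then $U_0=0$ or $I=\{0\}$, so assume $\delta>0$. Let
$J\subset I\cap I_{\max}$ be a compact interval containing $0$, with
$\|U\|_{\gamma,J}\le2\delta$. Since
$\|F(U)\|_{\gamma',J}=\|U\|_{\gamma,J}^{\gamma-1}$, \eqref{eq:inhom} gives
\eqref{eq:small} on $J$. As
$K(2\delta)^{\gamma-1}\le2\delta K\theta(\delta)\le\delta/2$, we get the better
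bound $\|U\|_{\gamma,J}\le3\delta/2$. By continuity in the endpoints of $J$,
these bounds hold on $I\cap I_{\max}$. Hence $I$ contains no endpoint of
$I_{\max}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}: linearizability}\label{sec:main}

\begin{prop}\label{prop:main}
Let $U_0\in L^2(\R^n)$, let $I\ni0$ be an interval, and
$\delta=\|V\|_{\gamma,I}$.
\begin{itemize}
\item[(i)] If $\delta\le\delta_0$ and $U_0\in H^1$, then
$\sup_{t\in I}\|\nabla W(t)\|_2\le K^2\theta(\delta)\|\nabla U_0\|_2$.
\item[(ii)] In all cases,
$\min(\delta,\delta_0)^\gamma\le4\|U_0\|_2\sup_{t\in I\cap I_{\max}}\|W(t)\|_2$.
\end{itemize}
\end{prop}

The theorem follows by applying this to $U^\e$. By \eqref{eq:scale},
condition \eqref{eq:crit} means that $\|V^\e\|_{\gamma,I^\e}\to0$. It implies
linearizability in $L^2$ by Lemma~\ref{lem:small}. For data bounded in
$H^1_\e$, it implies linearizability in $H^1_\e$ by (i), multiplied by
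$\sqrt\e$. Conversely, (ii) is \eqref{eq:quant}, which shows that either kind
of linearizability implies \eqref{eq:crit}.

\begin{proof}
(i) Let $D_yA=A(\cdot+y)-A$, for $y\in\R^n$. Apply $D_y$ to \eqref{eq:duh}.
Both $U$ and its translate have norm at most $2\delta$ in
$L^\gamma(I\times\R^n)$, so \eqref{eq:inhom}, \eqref{eq:lip} and \eqref{eq:hom}
give
\begin{equation*}
\|D_yW\|_{\gamma,I}+\sup_{t\in I}\|D_yW(t)\|_2
\le K\theta(\delta)\big(\|D_yW\|_{\gamma,I}+K\|D_yU_0\|_2\big).
\end{equation*}
The first term on the right is finite and $K\theta(\delta)\le1$, so it is
absorbed. Take $y$ along a coordinate axis, divide by $|y|$, and let $y\to0$.

(ii) For $t\in I$, let $\delta_t$ be the $L^\gamma$ space-time norm of $V$
between $0$ and $t$. Suppose $\delta_t\le\delta_0$, so that
Lemma~\ref{lem:small} applies between $0$ and $t$. For $G\in L^{\gamma'}$, the
function $w$ in \eqref{eq:inhom} satisfies
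$\langle w(t),V(t)\rangle=\int_0^t\!\int G\overline V$. Indeed, this is the
unitarity of $S$ when $G$ is a test function, and both sides are continuous in
$G$ by \eqref{eq:hom} and \eqref{eq:inhom}. With $G=F(U)$, we obtain
\begin{equation*}
i\langle W(t),V(t)\rangle=\lambda\int_0^t\!\!\int|V|^\gamma
+\int_0^t\!\!\int\big(F(U)-F(V)\big)\overline V .
\end{equation*}
The first term on the right has modulus $\delta_t^\gamma$. By \eqref{eq:lip}
and \eqref{eq:small}, the second has modulus at most
$\theta(\delta_t)\cdot K(2\delta_t)^{\gamma-1}\cdot\delta_t\le\delta_t^\gamma/2$.
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:key}
\delta_t^\gamma\le2\|U_0\|_2\|W(t)\|_2\qquad\text{whenever }\delta_t\le\delta_0 .
\end{equation}
The function $t\mapsto\delta_t$ is continuous and vanishes at $0$. If it takes
the value $\delta_0$ on $I$, use \eqref{eq:key} at such a time. If not, let $t$
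tend to each end of $I$ in \eqref{eq:key}, and add the two inequalities.
\end{proof}

\begin{rema*}
For $U_0=a\phi$ with $a\to0$, \eqref{eq:small} shows that both sides of (ii)
are of order $a^\gamma$. In this sense, \eqref{eq:quant} is sharp.
\end{rema*}

\section{Proof of Theorem~\ref{theo:profile}: linear profile decomposition}

This section is independent of the previous one. Two direct computations give
\begin{equation}\label{eq:H}
S(t)H_\Gamma\phi(x)=\frac{e^{ix\cdot\xi_0-it|\xi_0|^2/2}}{h^{n/2}}
\left(S\Big(\frac{t-t_0}{h^2}\Big)\phi\right)
\Big(\frac{x-x_0-t\xi_0}h\Big),
\end{equation}
and $H_{\Gamma_j}^{-1}H_{\Gamma_k}=cH_{\Gamma_{jk}}$, where $|c|=1$ and
\begin{equation*}
\Gamma_{jk}=\Big(\frac{h_k}{h_j},\ \frac{t_k-t_j}{h_j^2},\
\frac{x_k-x_j+t_j(\xi_k-\xi_j)}{h_j},\ h_j(\xi_k-\xi_j)\Big).
\end{equation*}
Up to phases, the $H_\Gamma$ thus form a group of unitary operators. They
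preserve $\|S(\cdot)f\|_{\gamma,\R}$, and also
\begin{equation*}
\|f\|_*:=\sup_\Gamma|\langle f,H_\Gamma\psi\rangle| ,\qquad
\psi(x)=\pi^{-n/4}e^{-|x|^2/2}.
\end{equation*}
The heart of the theorem is the following statement.

\begin{prop}\label{prop:inv}
If $f_k$ is bounded in $L^2$ and $\|f_k\|_*\to0$, then
$\|S(\cdot)f_k\|_{\gamma,\R}\to0$.
\end{prop}

\subsection{Extraction of the profiles}

We first deduce Theorem~\ref{theo:profile}, by the usual exhaustion argument
(see \cite{G98,CK}).

Orthogonality means that $\Gamma_{jk}^\e$ leaves every compact set of
parameters. Now if $\Gamma^\e$ leaves every compact set, then
$\langle H_{\Gamma^\e}\phi,\phi'\rangle\to0$ for all $\phi,\phi'\in L^2$. To
see this, take $\widehat\phi,\widehat{\phi'}\in C_0^\infty$ and argue along
subsequences. If $h^\e\to0$ or $\infty$, or if $h^\e$ has a finite positive
limit and $|\xi^\e|\to\infty$, use
\begin{equation}\label{eq:Hhat}
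|\widehat{H_\Gamma\phi}(\xi)|=h^{n/2}\big|\widehat\phi(h(\xi-\xi_0))\big| .
\end{equation}
Otherwise $h^\e$ and $\xi^\e$ converge. Then either $|t^\e|\to\infty$ and
$\|H_{\Gamma^\e}\phi\|_\infty\to0$ by dispersion, or only $x^\e$ diverges and
the claim is clear.

Set $r_0^\e=U_0^\e$ and write $H_j^\e=H_{\Gamma_j^\e}$. Given $r_{j-1}^\e$,
extract a subsequence so that $\|r_{j-1}^\e\|_*\to\nu_j$. If $\nu_j=0$, stop.
If not, choose $\Gamma_j^\e$ with
$|\langle r_{j-1}^\e,H_j^\e\psi\rangle|\to\nu_j$, and extract again so that
$(H_j^\e)^{-1}r_{j-1}^\e\rightharpoonup\phi_j$. Then $\|\phi_j\|_2\ge\nu_j$,
and $r_j^\e:=r_{j-1}^\e-H_j^\e\phi_j$ satisfies
\begin{equation*}
(H_j^\e)^{-1}r_j^\e\rightharpoonup0 ,\qquad
\|r_{j-1}^\e\|_2^2=\|\phi_j\|_2^2+\|r_j^\e\|_2^2+o(1).
\end{equation*}
Along a diagonal subsequence, we obtain the identity for the $L^2$ norms, hence
$\sum\nu_j^2<\infty$. Thus $\lim_\e\|r_\ell^\e\|_*=\nu_{\ell+1}\to0$. By
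Proposition~\ref{prop:inv}, $\|S(\cdot)f\|_{\gamma,\R}$ tends to $0$ with
$\|f\|_*$, uniformly on bounded sets of $L^2$. This gives the estimate on the
remainder.

Assume that $\Gamma_1^\e,\dots,\Gamma_{k-1}^\e$ are orthogonal, and let $j<k$.
Since $r_{k-1}^\e=r_j^\e-\sum_{j<i<k}H_i^\e\phi_i$, we have
$(H_j^\e)^{-1}r_{k-1}^\e\rightharpoonup0$. If $\Gamma_{jk}^\e$ had a convergent
subsequence, $(H_j^\e)^{-1}H_k^\e\psi$ would converge strongly along a
subsequence, and we would get $\nu_k=0$. So the family is orthogonal. It
follows that $(H_j^\e)^{-1}U_0^\e\rightharpoonup\phi_j$, and i) is proved.

In particular, $\langle U_0^\e,H_j^\e\phi_j\rangle\to\|\phi_j\|_2^2>0$. Under
the assumption of ii), \eqref{eq:Hhat} then shows that, for some $R$, the
integral of $|\widehat\phi_j|^2$ over the ball $B(-h_j^\e\xi_j^\e,h_j^\e R)$
stays away from zero. This forces $h_j^\e$ to be bounded below, and then
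$\xi_j^\e$ to be bounded. A fixed dilation of $\phi_j$ ensures $h_j^\e\ge1$.

\begin{rema}\label{rem:orth}
In \cite{CK}, orthogonality is stated with a $\limsup$, and the last two terms
of Definition~\ref{def:orth} are replaced by
$|x_j^\e-x_k^\e+t_j^\e\xi_j^\e-t_k^\e\xi_k^\e|/h_j^\e$. To obtain that form,
change $(t_j^\e,\phi_j)$ into $(t_j^\e+c_j(h_j^\e)^2,S(c_j)\phi_j)$, which
leaves $H_j^\e\phi_j$ unchanged. The pairs $(c_j,c_k)$ for which that form
fails make up an affine subspace of $\R^2$, possibly empty. If it were the
whole plane, $h_j^\e\xi_j^\e$ and $h_j^\e\xi_k^\e$ would be bounded, and
$\Gamma_{jk}^\e$ would stay in a compact set. So almost every choice of the
$c_j$ works.
\end{rema}

\subsection{Proof of Proposition~\ref{prop:inv}}

We may assume $\|f_k\|_2\le1$. Let $u_k=S(\cdot)f_k$; we drop the index $k$
when no limit is taken. The translates of $\psi$ span a dense subspace of
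$L^2$, so
\begin{equation}\label{eq:weak}
H_{\Gamma_k}^{-1}f_k\rightharpoonup0\quad\text{for every sequence }\Gamma_k .
\end{equation}
Besides the kernel $(2\pi it)^{-n/2}e^{i|x-y|^2/2t}$ of $S(t)$, we use two
classical facts \cite{Caz}. First,
$\|S(t)\|_{L^{\gamma'}\to L^\gamma}\lesssim|t|^{-2/\gamma}$. Second, $S(\cdot)$
is bounded from $L^2$ to $L^q_tL^p_x$ when $2/q+n/p=n/2$ and $q>2$.

\medskip
\noindent\textbf{First step: the time scale.}
Here we follow \cite[Section~3]{JKV}, which uses Hedberg's argument \cite{Hed}.
Let
\begin{equation*}
m=\|u\|_{\gamma,\R},\qquad b(t)=\|u(t)\|_\gamma^{\gamma-1},\qquad
N=\sup_{J}|J|^{-1/\gamma}\int_Jb ,
\end{equation*}
where $J$ runs over bounded intervals. Since
$m^\gamma=\langle f,\int S(-t)(|u|^{\gamma-2}u)(t)\,dt\rangle$, the dispersive
estimate gives $m^{2\gamma}\lesssim\iint b(t)b(s)|t-s|^{-2/\gamma}ds\,dt$. Let
$\mathcal M$ be the Hardy--Littlewood maximal operator. Splitting at
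$|t-s|=\rho$, summing over dyadic shells, and choosing
$\rho=(N/\mathcal Mb(t))^{\gamma'}$, we find
\begin{equation*}
\int\frac{b(s)\,ds}{|t-s|^{2/\gamma}}
\lesssim\rho^{1-2/\gamma}\mathcal Mb(t)+\rho^{-1/\gamma}N
\lesssim N^{2-\gamma'}\mathcal Mb(t)^{\gamma'-1}.
\end{equation*}
As $\mathcal M$ is bounded on $L^{\gamma'}$ and $\int b^{\gamma'}=m^\gamma$, we
infer $m^\gamma\lesssim N^{2-\gamma'}$. It thus suffices to show that
$N_k\to0$.

Choose $J_k$ achieving half of $N_k$. By \eqref{eq:H}, the quantity
$|J|^{-1/\gamma}\int_Jb$ is invariant under scaling and time translation, so we
may assume $J_k=[0,1]$. We have to prove that $u_k\to0$ in
$L^{\gamma-1}([0,1];L^\gamma)$.

For $\eta>0$, let $E^k=\{(t,x)\in[0,1]\times\R^n:|u_k(t,x)|>\eta\}$. Its
sections satisfy $|E^k_t|\le\eta^{-2}$. Fix a Strichartz pair $(q,p)$ close to
$(\gamma,\gamma)$, with $p>\gamma$ and $q>\gamma-1$. Then
\begin{equation*}
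\|u_k(t)\|_\gamma\le\eta^{1-2/\gamma}+|E_t^k|^{1/\gamma-1/p}\|u_k(t)\|_p .
\end{equation*}
If $|E^k|\to0$, the last term tends to $0$ in $L^{\gamma-1}(0,1)$, by
H\"older's inequality in time. We are therefore reduced to proving that
\begin{equation}\label{eq:goal}
|E^k|\longrightarrow0\quad\text{for every }\eta>0 .
\end{equation}

\medskip
\noindent\textbf{Second step: balls and slabs.}
To a measurable set $A\subset[0,1]\times\R^n$, associate the orthogonal
projections $P_t=S(-t)\one_{A_t}S(t)$. Since
$\int_A|u|^2=\langle f,\int_0^1P_tf\,dt\rangle$, we have
\begin{equation}\label{eq:CS}
\Big(\int_A|u|^2\Big)^2\le\int_0^1\!\!\int_0^1|\langle P_sf,P_tf\rangle|\,ds\,dt ,
\end{equation}
and the integrand is at most $1$. We shall use this three times: for balls, for
slabs, and for $E^k$.

A slab of width $w$ and unit normal $\omega$ is a set
$\{x:|x\cdot\omega-c|\le w/2\}$. Let $\sigma(f,w)$ be the supremum of
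$\int|f|^2$ over slabs of width $w$, and $\beta(f,R)$ its supremum over balls
of radius $R$. Countable families of slabs and balls give the same suprema, so
the choices made below can be taken measurable in $t$.

\begin{lem}\label{lem:balls}
\emph{(i)} For every $R>0$, $\int_0^1\beta(u_k(t),R)\,dt\to0$ as $k\to\infty$.

\emph{(ii)} For every $w>0$, $\int_0^1\sigma(u_k(t),w)\,dt\lesssim\sqrt w$,
uniformly in $k$.
\end{lem}

\begin{proof}
(i) Let $A_t=B(x_k(t),R)$ achieve half of $\beta(u_k(t),R)$. Fix $s\ne t$, and
choose $y_k,\xi_k$ such that $x_k(\tau)=y_k+\tau\xi_k$ for $\tau=s,t$. By
\eqref{eq:H}, $H_k=H_{(1,0,y_k,\xi_k)}$ satisfies $P_\tau=H_kP_\tau^0H_k^{-1}$
for $\tau=s,t$, where $P^0_\tau$ is associated with $B(0,R)$. The kernel of
$S(t-s)$ is bounded, so $P_t^0P_s^0$ is a Hilbert--Schmidt operator, which does
not depend on $k$. By \eqref{eq:weak}, $\langle P_sf_k,P_tf_k\rangle\to0$. We
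conclude by \eqref{eq:CS} and dominated convergence.

(ii) Cover the unit sphere by finitely many sets in each of which
$\omega\cdot\omega'\ge1/2$. It suffices to treat slabs whose normals lie in one
of these sets. Let $A_t$ be such a slab, achieving half of the corresponding
supremum. Fix $s\ne t$, let $\tau=t-s$, and take orthonormal coordinates
$(x_1,x')$ with the $x_1$ axis normal to $A_s$. Then
\begin{equation*}
\one_{A_t}S(\tau)\one_{A_s}
=\big(\one_{A_t}e^{i\frac\tau2\partial_1^2}\one_{A_s}\big)\,
e^{i\frac\tau2\Delta_{x'}} .
\end{equation*}
The operator in brackets acts separately on each line parallel to the $x_1$
axis. Such a line meets $A_s$ and $A_t$ in intervals of lengths $w$ and at most
$2w$, and the kernel has modulus $(2\pi|\tau|)^{-1/2}$. The Hilbert--Schmidt
bound on each line gives $\|P_tP_s\|\le w|t-s|^{-1/2}$. Insert this into
\eqref{eq:CS}.
\end{proof}

\noindent\textbf{Third step: a bilinear estimate.}
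Slabs enter through the next lemma. Cutting the level set into time slices, and
estimating each slice by counting rectangles, is an idea used over finite
fields by Mockenhaupt and Tao \cite{MT}.

\begin{lem}\label{lem:bil}
For $0<\kappa<1$, $f\in L^2$ and $g\in L^1\cap L^2$,
\begin{equation*}
\int_{\kappa\le|\tau|\le1}\int|S(\tau)f|^2|S(\tau)g|^2dx\,d\tau
\le C_\kappa\iint|g(y)||g(y')|\,\sigma\Big(f,\frac1{|y-y'|}\Big)dy\,dy' .
\end{equation*}
\end{lem}

\begin{proof}
For $a\in\R$, let $f_a=e^{ia|x|^2/2}f$, $g_a=e^{ia|x|^2/2}g$ and
$Q(a)=\|f_a*g_a\|_2^2\ge0$. With the unitary Fourier transform,
$|S(\tau)f(x)|=|\tau|^{-n/2}|\widehat{f_{1/\tau}}(x/\tau)|$. By Plancherel's
formula, the integral in $x$ on the left equals $(2\pi|\tau|)^{-n}Q(1/\tau)$.

Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1/\kappa,1/\kappa]$
and $\widehat\chi$ supported in $[-1/2,1/2]$. The left hand side is at most
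$C_\kappa\int\chi(a)Q(a)\,da$. Expanding the square, we get the absolutely
convergent integral
\begin{equation*}
Q(a)=\iiint g(y)\overline{g(y')}f(x-y)\overline{f(x-y')}\,
e^{ia(y-y')\cdot(y+y'-x)}\,dx\,dy\,dy' .
\end{equation*}
Integration against $\chi$ replaces the exponential by a bounded factor, which
vanishes unless $|(y-y')\cdot(y+y'-x)|\le1/2$. For fixed $y\ne y'$, this
confines $x$ to a slab of width $1/|y-y'|$. The Cauchy--Schwarz inequality in
$x$ ends the proof.
\end{proof}

\noindent\textbf{Conclusion.}
Take $A=E^k$ in \eqref{eq:CS}, and let $g_s=\one_{E_s}u(s)$. Since
$|E_t|\le\eta^{-2}$,
\begin{equation*}
|\langle P_sf,P_tf\rangle|^2=|\langle S(t-s)g_s,\one_{E_t}u(t)\rangle|^2
\le\eta^{-2}\int|S(t-s)g_s|^2|S(t-s)u(s)|^2dx .
\end{equation*}
For the same reason, $\|g_s\|_1\le\eta^{-1}$ and
$\int_{B(y,R)}|g_s|\le\eta^{-1}\beta(u(s),R)^{1/2}$ for all $y$. Apply
Lemma~\ref{lem:bil} to $u(s)$ and $g_s$, and separate $|y-y'|>R$ from
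$|y-y'|\le R$:
\begin{equation*}
\int_{t\in[0,1],\ |t-s|\ge\kappa}|\langle P_sf,P_tf\rangle|^2dt
\le C_\kappa\eta^{-4}\Big(\sigma(u(s),1/R)+\beta(u(s),R)^{1/2}\Big).
\end{equation*}
The region $|t-s|<\kappa$ of the unit square has measure at most $2\kappa$. We
square \eqref{eq:CS}, and use the Cauchy--Schwarz inequality and
Lemma~\ref{lem:balls}, to obtain
\begin{equation*}
\limsup_{k\to\infty}\big(\eta^2|E^k|\big)^4
\le2\kappa+C'_\kappa\eta^{-4}R^{-1/2}.
\end{equation*}
Letting $R\to\infty$, then $\kappa\to0$, proves \eqref{eq:goal} and
Proposition~\ref{prop:inv}.\qed

\section{Obstructions to linearizability}

We finally prove Corollary~\ref{cor:obst}. If $\Gamma^\e$, $\phi$ and $J$ are
as stated, then \eqref{eq:H} and the weak lower semicontinuity of the norm give
\begin{equation*}
\liminf_{\e\to0}\|V^\e\|_{\gamma,I^\e}
\ge\liminf_{\e\to0}\|S(\cdot)H_{\Gamma^\e}^{-1}U_0^\e\|_{\gamma,J}
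\ge\|S(\cdot)\phi\|_{\gamma,J}>0 .
\end{equation*}
By Theorem~\ref{theo:main}, $u^\e$ is not linearizable.

Conversely, if $u^\e$ is not linearizable, then
$\|V^\e\|_{\gamma,I^\e}\ge m>0$ along a sequence. Apply
Theorem~\ref{theo:profile} along it, and fix $\ell$ such that
$\limsup_\e\|S(\cdot)r_\ell^\e\|_{\gamma,\R}<m/2$. By the triangle inequality
and \eqref{eq:H}, there is $j\le\ell$ such that, along a subsequence,
\begin{equation*}
\|S(\cdot)\phi_j\|_{\gamma,I_j^\e}\ge\frac m{2\ell} ,\qquad
\text{where }I_j^\e=(h_j^\e)^{-2}(I^\e-t_j^\e).
\end{equation*}
Since $|S(\cdot)\phi_j|^\gamma$ is integrable, there is $T$ such that the
length of $I_j^\e\cap[-T,T]$ is bounded below. After a last extraction, these
intervals contain a fixed interval $J$ of positive length. We take
$\Gamma^\e=\Gamma_j^\e$ and $\phi=\phi_j$.\qed

\end{document}
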